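# Single-shot interference of independent condensates in a spin-dependent optical lattice: a uniform limit law and the validity of self-interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shot-to-shot distribution of the interference signal of an array of independent Bose-Einstein condensates with fixed atom numbers. Wen *et al.* described such an array in a spin-dependent lattice by postulating that atoms from different sites do not interfere. Without this postulate, we prove that every one-body signal is approximately distributed as a random-phase classical wave plus Gaussian noise with an explicit, phase-dependent variance. For equal fillings the error in the distribution function is at most $C(b/\sigma)^{1/4}$, where $b$ is the range of the signal of one atom and $\sigma$ is the standard deviation of the total signal. The constant $C$ is independent of the number of sites, the filling, the pulse sequence and the time of flight, and the exponent is optimal. We deduce a necessary and sufficient condition for the self-interference hypothesis and a central limit theorem for Mott insulators. We also give an explicit exponential bound on the deviation of a whole image from the self-interference profile. The prediction that this profile survives phase locking is shown to be false.

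## I. Introduction

Two independent condensates produce fringes in a single image, although the fringes disappear on averaging [1,2]. The same happens for an array of independent condensates [3]. In the experiment of Mandel *et al.* [4], on the other hand, a Mott insulator split by a spin-dependent lattice produces reproducible fringes. Wen, Liu, Xiong and Zhan [5] accounted for these by assuming that each atom interferes only with itself. They rejected the random-phase sum of amplitudes in favor of a sum of single-site densities, and they predicted the same pattern for phase-locked condensates.

For fixed site occupations the sum of densities is known to be the mean image. Single images fluctuate around it with Hanbury Brown–Twiss correlations [6]. The first two moments of the squared fringe amplitudes have been computed [7,8], and Ref. [8] asks for a more conclusive description of single shots and of their relation to the random-phase picture.

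Beyond low moments, results are available in separate limits. For two macroscopic condensates the counting statistics have been reduced to a mixture over the relative phase [9], and reduced density matrices of fixed order have been compared rigorously with phase mixtures [10]. A single output mode fed by many sources becomes thermal [11]. Binned counts in random networks obey a Gaussian law after averaging over the network [12]. For a given network, the distribution of a linear statistic can be estimated by an efficient classical algorithm [13]. To our knowledge, no explicit law has been proved with an error uniform in the number of sources, their filling and the observable.

Here we prove such a law. It covers two large condensates, a Mott insulator with one atom per site, and the equally filled arrays in between. Both descriptions compared in Ref. [5] enter it, together with a noise term contained in neither.

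Section II presents the model, the theorems and their proofs. Section III applies them to the two spin components in the experiment. Section IV treats the phase-locking test of Ref. [5] and suggests another test. Section V concludes.

## II. Theoretical model

### A. State and observables

Let $\varphi_k$ be orthonormal Wannier functions of a lattice with period $d$. A microwave pulse of area $\alpha$ and a spin-dependent transport over $r$ sites, with phase $\beta$, lead to the orbitals
$$
\phi_k=U_t\left[\cos\tfrac{\alpha}{2}\,\varphi_k|0\rangle+ie^{i\beta}\sin\tfrac{\alpha}{2}\,\varphi_{k+r}|1\rangle\right]. \tag{1}
$$
Here $U_t$ is the final $\pi/2$ pulse followed by free flight. As in Ref. [5], interactions during the sequence are neglected.

In this section we use only that $\phi_1,\dots,\phi_M$ are orthonormal. The state of the $N=\sum_k n_k$ atoms is
$$
|\mathbf n\rangle=\prod_{k=1}^M\frac{a^\dagger(\phi_k)^{n_k}}{\sqrt{n_k!}}\,|\mathrm{vac}\rangle ,\qquad n_k\ge1. \tag{2}
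$$
We write $n_+=\max_k n_k$ and $n_-=\min_k n_k$.

A *signal* is the measured value $X$ of $\sum_{j=1}^N f^{(j)}$, where $f$ is a self-adjoint one-atom operator with spectrum in an interval of length $b$. Examples are the count in a region and a Fourier component of the image. Inner products are linear in the second argument. Put
$$
f_{kl}=\langle\phi_k,f\phi_l\rangle,\qquad h_k=f-f_{kk},\qquad B_{kl}=\sqrt{n_kn_l}\,f_{kl}\,(1-\delta_{kl}),
$$
so that $\|h_k\|\le b$. The mean and variance of $X$ are
$$
\mu=\sum_k n_kf_{kk},\qquad \sigma^2=\sigma_p^2+\sigma_w^2, \tag{3}
$$
with the familiar particle and wave parts
$$
\sigma_p^2=\sum_k n_k\|h_k\phi_k\|^2,\qquad \sigma_w^2=\sum_{k,l}|B_{kl}|^2 .
$$
Indeed, $(X-\mu)|\mathbf n\rangle=\sum_l a^\dagger(h_l\phi_l)a(\phi_l)|\mathbf n\rangle$. The terms are orthogonal and have squared norms $n_l\|h_l\phi_l\|^2+\sum_k|B_{kl}|^2$. The mean $\mu$ is the prediction of Eqs. (13) and (14) of Ref. [5].

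### B. The limit law

Let $z_k=e^{i\theta_k}$ be independent uniform phases, and let $\xi$ be an independent standard normal variable. Define
$$
e_k=\sqrt{n_k}\,z_k\phi_k,\qquad \psi=\sum_k e_k,\qquad \eta=\sum_k h_ke_k,
$$
$$
W=\langle\psi,\eta\rangle=\sum_{k,l}B_{kl}\bar z_kz_l,\qquad V=\|\eta\|^2,
$$
and
$$
Y=\mu+W+\sqrt V\,\xi . \tag{4}
$$
The part $\mu+W=\langle\psi,f\psi\rangle$ is the random-phase prediction rejected in Ref. [5]. The last term is a shot noise whose variance depends on the same phases. Since $\mathbb EW^2=\sigma_w^2$ and $\mathbb EV=\sigma_p^2$, the variables $X$ and $Y$ have the same mean and variance.

We write $d_{\rm K}(X,Y)=\sup_x|\mathbb P(X\le x)-\mathbb P(Y\le x)|$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

**Theorem 1.** *For every state (2) and every signal with $\sigma>0$,*
$$
d_{\rm K}(X,Y)\le C\epsilon^{1/4},\qquad \epsilon=\frac b\sigma\sqrt{\frac{n_+}{n_-}} . \tag{5}
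$$
*The exponent $1/4$ cannot be increased, even for equal fillings. The factor $\sqrt{n_+/n_-}$ cannot be replaced by a function of $n_+/n_-$ of smaller order.*

We compare characteristic functions. The comparison must extend to frequencies much larger than $1/\sigma$, and we obtain the decay needed there by rotating a subset of the phases.

### C. Two estimates for random phases

Fix a set $I$ of sites such that
$$
\sum_{k\in I,\ l\notin I}|B_{kl}|^2\ge\sigma_w^2/4 . \tag{6}
$$
Such a set exists because a uniformly random set gives equality on average.

For a function $Q$ of the phases, let $Q(\gamma)$ be its value after the rotation $z_k\mapsto e^{i\gamma}z_k$, $k\in I$. This rotation preserves the distribution of the phases. Put
$$
Q^*=\sup_\gamma\|Q(\gamma)\|,\qquad [Q]_p=(\mathbb E\|Q\|^p)^{1/p}.
$$

**Lemma.**

*(a) If $Q$ is a scalar or vector polynomial of degree at most $6$ in the $z_k$ and $\bar z_k$, then $[Q^*]_p\le C_p[Q]_2$ for $p\ge2$, where $C_p$ depends only on $p$.*

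*(b) If $L=\sum_l c_lz_l$ has scalar or vector coefficients, not all zero, then $\mathbb E\|L\|^{-2/3}\le C(\sum_l\|c_l\|^2)^{-1/3}$.*

*Proof.* (a) Weissler's theorem [14] states that $e^{ij\theta}\mapsto(p-1)^{-|j|/2}e^{ij\theta}$ is a contraction from $L^2$ to $L^p$ on the circle. Taking tensor products gives $[Q]_p\le(p-1)^3[Q]_2$. Minkowski's inequality extends this to vectors. Finally, $Q(\gamma)$ has at most 13 Fourier coefficients, each bounded by the average of $\|Q(\gamma)\|$ over $\gamma$. Hence $[Q^*]_p\le13[Q]_p$.

(b) Normalize $\sum_l\|c_l\|^2=1$. In the scalar case it suffices to show that $\mathbb P(|L|\le\delta)\le C\delta$.

If some $|c_l|^2>1/2$, condition on the other phases. Then $L$ is uniform on a circle of radius greater than $2^{-1/2}$, and the bound follows.

Otherwise use $|J_0(x)|\le(1+cx^2)^{-1/4}$. This holds because $J_0(x)=1-x^2/4+O(x^4)$, $|J_0(x)|<1$ for $x>0$, and $J_0(x)=O(x^{-1/2})$ at infinity. Concavity of the logarithm gives $\prod_l|J_0(|c_l|u)|\le(1+cu^2/2)^{-1/2}$. Therefore
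$$
\mathbb P(|L|\le\delta)\le\sqrt e\;\mathbb Ee^{-|L|^2/2\delta^2}
=\sqrt e\int_0^\infty\prod_lJ_0(|c_l|u)\,\delta^2u\,e^{-\delta^2u^2/2}\,du\le C\delta .
$$

In the vector case, expansion in an orthonormal basis writes $\|L\|^2$ as a convex combination of squared moduli of normalized scalar sums. Convexity of $x^{-1/3}$ finishes the proof. ∎

### D. Proof of the bound (5)

Rescale $f$ so that $\sigma=1$. We may assume $\epsilon\le1$. Let
$$
0<s\le\epsilon^{-1/2},\qquad \tau=\epsilon s^2,\qquad y=s\sqrt V .
$$
Then $b\le\epsilon$, $s\epsilon\le1$ and $\tau\le1$.

Call $Q$ *small* if $[Q^*]_p\le C_p\tau$ for every $p\ge2$. Sums and products of a fixed number of small quantities are small. For polynomials of degree at most 6, Lemma (a) shows that it is enough to check $[Q]_2\le C\tau$.

**Step 1: an exact representation.** For a bounded one-atom operator $T$, the expectation $\langle\mathbf n|T^{\otimes N}|\mathbf n\rangle$ is the coefficient of $\prod_kx_k^{n_k}$ in $\prod_k(\sum_lT_{kl}x_l)^{n_k}$. To see this, let $(T^\dagger)^{\otimes N}$ act on Eq. (2). Averaging over the phases extracts this coefficient:
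$$
\langle\mathbf n|T^{\otimes N}|\mathbf n\rangle=\mathbb E\prod_k\Big(\sum_lT_{kl}\frac{c_lz_l}{c_kz_k}\Big)^{n_k}, \tag{7}
$$
for arbitrary nonzero numbers $c_l$. This is the Glynn–Gurvits formula for permanents, in the form with repeated modes used by Aaronson and Hance [15].

Take $T=e^{isf}$ and $c_l=\sqrt{n_l}\,e^{-isf_{ll}}$. With $\psi_s=\sum_le^{ish_l}e_l$ we obtain
$$
\Phi_X(s):=\mathbb Ee^{is(X-\mu)}=\mathbb E\,\Pi,\qquad
\Pi=\prod_k(1+w_k)^{n_k},\qquad w_k=\frac{\langle e_k,\psi_s-\psi\rangle}{n_k}. \tag{8}
$$
The vectors $e_k/\sqrt{n_k}$ are orthonormal and $\|\psi_s\|^2=N$. Bessel's inequality gives $\sum_kn_k|1+w_k|^2\le N$. Using $x\le e^{x-1}$, we conclude that
$$
|\Pi|\le1 . \tag{9}
$$
The function to be compared with $\Phi_X$ is
$$
\Phi_Y(s):=\mathbb Ee^{is(Y-\mu)}=\mathbb Ee^{isW-y^2/2}.
$$

**Step 2: the size of $w_k$.** We have
$$
[w_k]_2^2=\frac1{n_k}\sum_ln_l\,\big|\langle\phi_k,(e^{ish_l}-1)\phi_l\rangle\big|^2 .
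$$
Replacing $h_l$ by $h_k$ does not change any of these moduli. Two applications of Bessel's inequality now give
$$
[w_k]_2^2\le\frac{n_+}{n_k}s^2b^2\le s^2\epsilon^2,\qquad
\sum_kn_k[w_k]_2^2\le[\psi_s-\psi]_2^2\le s^2 .
$$
Thus $\sum_kn_k[w_k]_2^4\le\tau^2$. By Lemma (a) and Minkowski's inequality,
$$
\Theta:=\Big(\sum_kn_k(w_k^*)^4\Big)^{1/2}
$$
is small.

The event $\Omega=\{\max_kw_k^*\le1/2\}$ is invariant under the rotation. Markov's inequality gives
$$
\mathbb P(\Omega^c)\le C\sum_k[w_k]_2^6\le Cs^6\epsilon^4\le C\epsilon\tau . \tag{10}
$$

**Step 3: expansion of the exponent.** Define
$$
R_0=\sum_kn_k\Big(w_k-\frac{w_k^2}2+\frac{w_k^3}3\Big)-isW+\frac{y^2}2 .
$$
We claim that, for all $\gamma$,
$$
|R_0|\le\rho_0(1+y), \tag{11}
$$
where $\rho_0$ is small and independent of $\gamma$.

Put $\eta_j=\sum_lh_l^je_l$ and $\chi=\psi_s-\psi-is\eta$. Since $[\eta_2]_2\le\epsilon$ and $[\chi]_2\le s^2[\eta_2]_2/2$, both $s^2\eta_2$ and $\chi$ are small.

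*The linear term.* It equals
$$
\sum_kn_kw_k=\sum_{j\ge1}\frac{(is)^j}{j!}\langle\psi,\eta_j\rangle .
$$
The term $j=1$ is $isW$. The difference $\Delta_{kl}=h_l-h_k=f_{kk}-f_{ll}$ is a real number of modulus at most $b$. Factoring $h_l^{j-1}-\Delta_{kl}^{j-1}$ gives, for $j\ge2$,
$$
\langle\psi,\eta_j\rangle=Z_j+\sum_{m=0}^{j-2}\sum_{k,l}\Delta_{kl}^m\,\langle h_ke_k,h_l^{j-1-m}e_l\rangle, \tag{12}
$$
where $Z_j=\sum_{k,l}\Delta_{kl}^{j-1}B_{kl}\bar z_kz_l$ and $[Z_j]_2\le\epsilon^{j-1}$.

A form $\sum c_{kl}\bar z_kz_l$ has squared $L^2$ norm $|\sum_kc_{kk}|^2+\sum_{k\ne l}|c_{kl}|^2$. For each $m$, the coefficients in Eq. (12) are bounded by $\epsilon^{j-2}\|h_ke_k\|\,\|h_le_l\|$, and $\sum_k\|h_ke_k\|^2\le1$. Hence
$$
[\langle\psi,\eta_j\rangle]_2\le2j\,\epsilon^{j-2}.
$$
The terms with $j\ge4$ therefore add up to a quadratic form with $L^2$ norm at most $Cs^4\epsilon^2=C\tau^2$, which is small. For $j=2$ and $j=3$, Eq. (12) reads
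$$
\langle\psi,\eta_2\rangle=Z_2+V,\qquad
\langle\psi,\eta_3\rangle=Z_3+2\langle\eta,\eta_2\rangle-\langle\eta_2,\eta\rangle .
$$
The term $V$ contributes $-y^2/2$. The quantities $s^2Z_2$ and $s^3Z_3$ are small, and $s^3|\langle\eta,\eta_2\rangle|\le y\,\|s^2\eta_2\|$.

*The quadratic and cubic terms.* Write $w_k=v_k+q_k$, where
$$
v_k=\frac{isu_k}{n_k},\qquad u_k=\langle e_k,\eta\rangle=\bar z_k\sum_lB_{kl}z_l,\qquad q_k=\frac{\langle e_k,\chi\rangle}{n_k}.
$$
Bessel's inequality gives $\sum_kn_k|v_k|^2\le y^2$ and $\sum_kn_k|q_k|^2\le\|\chi\|^2$. The numbers $\omega_k^2=[u_k]_2^2=\sum_l|B_{kl}|^2$ satisfy
$$
\sum_k\omega_k^2\le1,\qquad \omega_k^2\le n_kn_+b^2\le\epsilon^2n_k^2 .
$$

For $k\ne l$ and $j\ge1$, every monomial of $u_k^j\bar u_l^{\,j}$ has positive degree in $z_l$, because $B_{ll}=0$. The variables $u_k^j$ are therefore orthogonal for fixed $j$. For $j=2,3$ this yields
$$
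\Big[\sum_kn_kv_k^j\Big]_2^2\le Cs^{2j}\sum_k\frac{\omega_k^{2j}}{n_k^{2j-2}}\le Cs^{2j}\epsilon^{2j-2}\le C\tau^2 ,
$$
so both sums are small.

To replace $v_k$ by $w_k$, use Cauchy–Schwarz and $|w_k^3-v_k^3|\le6|q_k||w_k|^2+6|q_k|^3$. This gives
$$
\Big|\sum_kn_k(w_k^2-v_k^2)\Big|\le2y\|\chi\|+\|\chi\|^2,\qquad
\Big|\sum_kn_k(w_k^3-v_k^3)\Big|\le6\|\chi\|\Theta+6\|\chi\|^3 .
$$
Every contribution to $R_0$ is thus bounded by a small quantity or by $y$ times a small quantity. Replacing these small quantities by their suprema over $\gamma$ proves Eq. (11).

*The remainder.* On $\Omega$ we can write
$$
\Pi=e^{isW-y^2/2+R},\qquad R=R_0+\sum_kn_k\ell(w_k),
$$
where $\ell(w)=\ln(1+w)-w+w^2/2-w^3/3$. For $|w|\le1/2$ we have $|\ell'(w)|\le2|w|^3$ and $|\ell(w)|\le|w|^4/2$.

As trigonometric polynomials in $\gamma$, $w_k$ and $R_0$ have degrees at most 1 and 3. Bernstein's inequality [16] gives $|\partial_\gamma w_k|\le w_k^*$ and $|\partial_\gamma R_0|\le3R_0^*$. With the small quantity $\rho=3\rho_0+2\Theta^2$, which does not depend on $\gamma$, we obtain on $\Omega$
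$$
|R|\le\rho(1+y),\qquad|\partial_\gamma R|\le\rho(1+y^*). \tag{13}
$$

**Step 4: integration over $\gamma$.** Fix phases in $\Omega$ and put
$$
A=e^{-y^2/2+R},\qquad H=A-e^{-y^2/2},\qquad y_0=1+8\rho,\qquad G=e^{-y^2/8y_0^2}.
$$
Equation (9) gives $|A|\le1$. For $y\ge y_0$, Eq. (13) gives $|A|\le e^{-y^2/4}$. Hence both $|A|$ and $e^{-y^2/2}$ are at most $e^{1-y^2/4y_0^2}$. Since $|e^a-e^{a'}|\le|a-a'|\max(|e^a|,|e^{a'}|)$, it follows that
$$
|A|\le CG,\qquad|H|\le C\rho y_0G .
$$

Now $y^2=c_0+c_1\cos(\gamma-\gamma_0)$ with $c_0\ge c_1\ge0$. Thus $y^2$ is monotone on each of two arcs, and $y\ge y^*|\cos\frac{\gamma-\gamma_0}2|$. Integration over one period gives
$$
\int G\,d\gamma\le\frac{Cy_0}{1+y^*},\qquad\int|\partial_\gamma y^2|\,G\,d\gamma\le16y_0^2 .
$$
Together with $\partial_\gamma H=A\,\partial_\gamma R-\frac12H\,\partial_\gamma y^2$ and Eq. (13), these bounds imply
$$
\int|H|\,d\gamma\le\frac{C\rho y_0^2}{1+y^*},\qquad
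H^*+\int|\partial_\gamma H|\,d\gamma\le C\rho y_0^3 . \tag{14}
$$

The wave term has the form
$$
W(\gamma)=W_0+2\,\mathrm{Re}(e^{-i\gamma}\zeta),\qquad\zeta=\sum_{k\in I,\ l\notin I}B_{kl}\bar z_kz_l .
$$
By van der Corput's lemma [16], the integral of $e^{isW(\gamma)}$ over any subinterval of a period has modulus at most $C(s|\zeta|)^{-1/2}$. Integration by parts and the second bound in Eq. (14) control $\int e^{isW}H\,d\gamma$ in terms of $|\zeta|$. The first bound controls it in terms of $\|\eta\|$, because $1+y^*\ge(s\|\eta\|)^{1/2}$. Taking the better of the two gives
$$
\Big|\int e^{isW}H\,d\gamma\Big|\le C\rho y_0^3\,(sD)^{-1/2},\qquad D=\max(|\zeta|,\|\eta\|). \tag{15}
$$

We have $\mathbb ED^{-2/3}\le C$. If $\sigma_p^2\ge1/2$, this follows from Lemma (b) applied to $\eta$. Otherwise $\sigma_w^2\ge1/2$. We then apply Lemma (b) to $\zeta$ as a function of the phases in $I$, apply it again to the vector $(\sum_{l\notin I}B_{kl}z_l)_{k\in I}$, and use Eq. (6). Hölder's inequality now gives
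$$
\mathbb E\big(\rho y_0^3D^{-1/2}\big)\le[\rho y_0^3]_4\,(\mathbb ED^{-2/3})^{3/4}\le C\tau .
$$
On $\Omega^c$, the integrands defining $\Phi_X$ and $\Phi_Y$ have modulus at most one. Rotation invariance and Eqs. (10) and (15) therefore yield
$$
|\Phi_X(s)-\Phi_Y(s)|\le C\tau s^{-1/2}+C\epsilon\tau\le C\epsilon s^{3/2}. \tag{16}
$$

The function $e^{-y^2/2}$ is bounded by 1, has total variation at most 2 in $\gamma$, and has integral at most $C/(1+y^*)$. The same argument, with this function in place of $H$, gives
$$
|\Phi_Y(s)|\le Cs^{-1/2}. \tag{17}
$$

**Step 5: smoothing.** Esseen's smoothing inequality for arbitrary distribution functions, combined with his bound on the concentration function (Chaps. V and III of Ref. [17]), states that for every $s_0>0$
$$
d_{\rm K}(X,Y)\le C\int_0^{s_0}\frac{|\Phi_X-\Phi_Y|}{s}\,ds+\frac C{s_0}\int_0^{s_0}|\Phi_Y|\,ds .
$$
Take $s_0=\epsilon^{-1/2}$. By Eqs. (16) and (17), the right side is at most $C\epsilon s_0^{3/2}+Cs_0^{-1/2}\le C\epsilon^{1/4}$. ∎

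### E. Optimality

Take $M=2$ and let $f$ project onto $(\phi_1+\phi_2)/\sqrt2$. Then $X$ is the count at one port of a balanced beam splitter, and $b=1$.

For $n_1=n_2=n$ we have $\epsilon^2=2/[n(n+1)]$ and
$$
Y=n(1+\cos\theta)+\sqrt{n/2}\,\xi ,
$$
with $\theta$ uniform. The count $X$ is never negative, whereas
$$
\mathbb P(Y<0)\ge\mathbb P(\xi<-\sqrt2)\;\mathbb P(1+\cos\theta\le n^{-1/2})\ge cn^{-1/4}.
$$
Thus $d_{\rm K}(X,Y)\ge c\epsilon^{1/4}$.

For $n_1=n$ and $n_2=1$ we have $\sigma^2=(3n+1)/4$, and Eq. (7) gives
$$
\Phi_X(s)=\cos^{n+1}\tfrac s2-n\cos^{n-1}\tfrac s2\,\sin^2\tfrac s2 .
$$
At $s=2u/\sqrt n$ this tends to $(1-u^2)e^{-u^2/2}$, while $\Phi_Y$ tends to $J_0(2u)e^{-u^2/2}$. So $d_{\rm K}(X,Y)$ does not tend to zero. Since $b/\sigma$ is of order $(n_+/n_-)^{-1/2}$, a factor of smaller order in Eq. (5) is impossible. This completes the proof of Theorem 1.

### F. Validity of self-interference

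If each atom interfered only with itself, the signal would be a sum $S$ of $N$ independent measurements of $f$, of which $n_k$ are made in the orbital $\phi_k$. Its mean is $\mu$ and its variance is $\sigma_p^2$. Define
$$
\Lambda=\frac{\sigma_w^2}{\sigma^2}+\frac{\operatorname{Var}V}{\sigma^4},\qquad
\operatorname{Var}V=\sum_{k\ne l}n_kn_l\,|\langle h_k\phi_k,h_l\phi_l\rangle|^2 . \tag{18}
$$

**Corollary 1.** *Along any sequence of states and signals with $\epsilon\to0$, one has $d_{\rm K}(X,S)\to0$ if and only if $\Lambda\to0$.*

*Proof.* Set $\sigma=1$. It suffices to consider subsequences along which $\sigma_p^2$ has a limit $v$. The centered summands of $S$ are bounded by $b\to0$, so $S-\mu$ converges in distribution to $\mathcal N(0,v)$.

If $\Lambda\to0$, then $v=1$, $W\to0$ and $V\to1$ in probability. Hence $Y-\mu$ has the same continuous limit law as $S-\mu$, and Theorem 1 gives $d_{\rm K}(X,S)\to0$.

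Conversely, suppose $d_{\rm K}(X,S)\to0$. By Theorem 1, $Y-\mu$ converges to $\mathcal N(0,v)$. Its moments of every order are bounded by Lemma (a), so they converge too. The second moment gives $v=1$. Hence $\sigma_w\to0$ and $W\to0$ in every $L^p$. The fourth moment then gives $3\,\mathbb EV^2\to3$. As $\mathbb EV\to1$, we get $\operatorname{Var}V\to0$. ∎

**Corollary 2.** *If $n_+b/\sigma\to0$, then $(X-\mu)/\sigma$ converges in distribution to $\mathcal N(0,1)$. In particular, at bounded filling the count in any region, after any one-atom evolution, is asymptotically normal whenever its variance diverges.*

*Proof.* Set $\sigma=1$ and shift $f$ so that $\|f\|\le b/2$. Then $\epsilon\to0$ and $\|B\|\le n_+b\to0$. The Gram matrix of the vectors $\sqrt{n_k}\,h_k\phi_k$ has norm at most $n_+b^2$ and trace at most 1. Hence $\operatorname{Var}V\le n_+b^2\to0$.

For $W$ we use the standard argument for eigenfunctions of a Laplacian [18]. Since $\sum_k\partial_{\theta_k}^2W=-2W$, integration by parts gives
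$$
\frac d{ds}\mathbb Ee^{isW}=-s\,\mathbb E(\Gamma e^{isW}),\qquad
\Gamma=\tfrac12\sum_k(\partial_{\theta_k}W)^2=z^\dagger B^2z-\mathrm{Re}\sum_ku_k^2 .
$$
The first term of $\Gamma$ has mean $\sigma_w^2$ and variance at most $\operatorname{tr}B^4\le\|B\|^2$. By the orthogonality in Step 3, the second has mean square at most $C\sum_k\omega_k^4\le C\|B\|^2$. Solving the differential equation gives
$$
\big|\mathbb Ee^{isW}-e^{-\sigma_w^2s^2/2}\big|\le Cs^2\|B\| .
$$
Thus $\Phi_Y(s)\to e^{-s^2/2}$, and Theorem 1 applies. ∎

The self-interference profile can describe a single image well even when it gives the wrong fluctuations. Consider $K$ pixels, described by orthogonal one-atom projectors that sum to the identity. Let their counts be $X_j$, with means $\mu_j$ and standard deviations $\sigma_j$. The relative error of the image is
$$
\mathcal E=\frac1{2N}\sum_{j=1}^K|X_j-\mu_j| .
$$

**Theorem 2.** *For every state (2) and every $\lambda>0$, with probability at least $1-e^{-\lambda}$,*
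$$
\mathcal E\le\sqrt{2\kappa}+\kappa,\qquad\kappa=\frac{(n_++2)(K\ln2+\lambda)}N . \tag{19}
$$
*Moreover, there is an absolute constant $\epsilon_0>0$ such that, if $\epsilon\le\epsilon_0$ for every pixel, then*
$$
\frac cN\sum_j\sigma_j\le\mathbb E\,\mathcal E\le\frac1{2N}\sum_j\sigma_j . \tag{20}
$$

*Proof.* Let $f$ be a projector, $n=n_+$ and $0<s<1/(n+1)$. Use Eq. (7) with $T=e^{sf}$ and $c_l=\sqrt{n_l}$. The argument leading to Eq. (9) gives
$$
\mathbb Ee^{sX}\le\mathbb Ee^{(\|T\psi\|^2-N)/2}\le\mathbb Ee^{a\,z^\dagger Fz},\qquad a=\frac s{1-s},
$$
where $F_{kl}=\sqrt{n_kn_l}f_{kl}$ and we used $e^{2s}-1\le2a$. Here $0\le F\le n$ and $\operatorname{tr}F=\mu$.

For a standard complex Gaussian vector $g$ we have $e^{a\,z^\dagger Fz}=\mathbb E_g\,e^{2\,\mathrm{Re}\langle\sqrt{aF}g,z\rangle}$. Average over the phases using $I_0(2x)\le e^{x^2}$. The result is
$$
\mathbb Ee^{sX}\le\mathbb E_ge^{a\,g^\dagger Fg}=\det(1-aF)^{-1}\le(1-na)^{-\mu/n},
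$$
where the last step uses convexity of $-\ln(1-ax)$ on $[0,n]$. Consequently
$$
\ln\mathbb Ee^{s(X-\mu)}\le\mu\sum_{j\ge2}\frac{(n+1)^j-1}{nj}\,s^j\le\frac{(n+2)\mu s^2}{2[1-(n+1)s]} .
$$
For the second inequality, note that the coefficient of $s^j$ is the average of $1,n+1,\dots,(n+1)^{j-1}$, which is at most the average of the last two terms.

Chernoff's bound in Bernstein form (Sec. 2.4 of Ref. [19]) gives
$$
\mathbb P\big(X-\mu>\sqrt{2(n+2)\mu x}+(n+1)x\big)\le e^{-x}.
$$
Since the total count is fixed, $N\mathcal E$ is the largest value of $X-\mu$ over the $2^K$ unions of pixels. A union bound with $x=K\ln2+\lambda$ and $\mu\le N$ proves Eq. (19).

The upper bound in Eq. (20) is Cauchy–Schwarz. For the lower bound, Lemma (a) gives $\mathbb E(Y-\mu)^4\le C\sigma^4$. The Paley–Zygmund inequality then gives $\mathbb P(|Y-\mu|>\sigma/2)\ge c$. For small $\epsilon_0$, Theorem 1 transfers this bound to each $X_j$, with $c/2$ in place of $c$. ∎

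## III. Density distributions and fluctuations

### A. Parameters

Following Ref. [5], we take $N=3\times10^5$, $d=392.5$ nm, $\alpha=\pi/2$, and $M_x=101$ sites along the lattice. We allow $M/M_x$ parallel chains with orthogonal transverse wave functions and $n$ atoms per site.

Reference [5] treats each lattice plane as one condensate, so that $M=101$ and $n\approx3\times10^3$. If the atoms start from a three-dimensional Mott insulator, however, the orbitals of different wells remain orthogonal under one-atom evolution. To illustrate this case we take $n=3$ and $M\approx10^5$. With $K=100$ and $\lambda=7$, Eq. (19) then gives $\mathcal E<0.052$ with probability above $0.999$, at any given time of flight.

For explicit formulas we pass to the far field, where position measures the momentum $\hbar q$. Put $\vartheta=qd$ modulo $2\pi$ and $\nu=\sin\alpha$, and assume $M_x\ge2r$. For $f=\sum_{j=0,1}F_j(\vartheta)|j\rangle\langle j|$, Eq. (1) and the orthonormality of the Wannier functions give
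$$
f_{kl}=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,e^{i(k-l)\vartheta}(F_0P_0+F_1P_1),\qquad
P_{1,0}=\tfrac12\big[1\pm\nu\cos(r\vartheta-\beta)\big], \tag{21}
$$
for sites in the same chain. Matrix elements between different chains vanish.

This geometry shows that the order of Eq. (19) is attained. Take one chain, ignore the spin, and divide the range of $\vartheta$ into $K$ equal arcs, with $2\le K\le M$. Each arc has $|f_{kl}|\ge2/(\pi K)$ for $1\le|k-l|\le K/2$, so $\sigma_j^2\ge cn^2M/K$. Once $n^2M/K$ exceeds an absolute constant, Eq. (20) gives
$$
\mathbb E\,\mathcal E\ge c\sqrt{K/M}=c\sqrt{nK/N}.
$$
Agreement of a single image with the self-interference profile therefore requires many occupied orbitals per pixel. Increasing the filling does not help.

### B. Density distribution in state $|1\rangle$

The fringe contrast is measured by $f=\cos(r\vartheta-\beta)\,|1\rangle\langle1|$. Equation (21) gives $f_{kk}=\nu/4$ and $(f^2)_{kk}=1/4$. The nonzero off-diagonal elements have modulus $1/4$ at $|k-l|=r$ and $|\nu|/8$ at $|k-l|=2r$. Thus $\hat\nu=4X/N$ has mean $\nu$ and
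$$
\operatorname{Var}\hat\nu=\frac{4-\nu^2}N+\frac1M\left[2\Big(1-\frac r{M_x}\Big)+\frac{\nu^2}2\Big(1-\frac{2r}{M_x}\Big)\right]. \tag{22}
$$

Self-interference retains only the first term, which gives a standard deviation of $0.0032$. For $r=2$ the true value is $0.0059$ when $M\approx10^5$, and $0.16$ when $M=101$.

Here $\sigma_w^2/\sigma_p^2\ge n/4$. By Corollary 1, the hypothesis gives the wrong distribution of the contrast at every filling, including $n=1$. By Corollary 2, the contrast is asymptotically normal with variance (22) as $M\to\infty$, however $n$ varies.

### C. Density distribution in state $|0\rangle$

The same formulas hold in state $|0\rangle$ with $\nu$ replaced by $-\nu$. A different signal is obtained from
$$
f=|0\rangle\langle0|-P_0(\vartheta). \tag{23}
$$
It compares the number of atoms in state $|0\rangle$ with the number expected from the observed momenta.

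By Eq. (21), all $f_{kl}$ vanish, so $\mu=W=0$. The matrix elements of $f^2$ are the Fourier coefficients of
$$
P_0P_1=\frac{2-\nu^2}8-\frac{\nu^2}8\cos2(r\vartheta-\beta).
$$
It follows that
$$
\sigma^2=\frac{N(2-\nu^2)}8,\qquad\Lambda=\frac{\nu^4(1-2r/M_x)}{2M(2-\nu^2)^2}. \tag{24}
$$
For this signal, self-interference gives the correct limit distribution as $M\to\infty$, at any filling. Its validity thus depends on the observable as well as on the state.

## IV. Experimental suggestion

Reference [5] proposes locking the phases to a linear ramp with step $\delta$ and predicts an unchanged density. In such a state all atoms occupy the orbital $M^{-1/2}\sum_ke^{ik\delta}\phi_k$, with $|k|\le k_M$ and $M=2k_M+1$. We evaluate this test at finite time, for Wannier functions confined to one cell.

Let $Q=md/(\hbar t)$, where $m$ is the atomic mass, and measure $f=\cos(Qx-\delta)$ without resolving the spin. In the Heisenberg picture, $e^{iQx}$ acts on an initial wave function as
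$$
\varphi(x)\mapsto e^{iQ(x+d/2)}\varphi(x+d).
$$
It connects only neighboring sites, so the self-interference profile gives $\mathbb EX=0$.

In the locked state, each of the $M-1$ bonds contributes $N/M$ times an average of $\cos Q(x+d/2)$ over positions with $|x+d/2|\le(k_M+r)d$. Therefore
$$
\frac{\mathbb EX}N\ge\Big(1-\frac1M\Big)\cos\big[(k_M+r)Qd\big] \tag{25}
$$
whenever $(k_M+r)Qd\le\pi/2$. For $^{87}$Rb at $t=15$ ms one has $Qd\approx0.0141$. With $k_M=50$ and $r=2$, the right side exceeds $0.73$. The prediction of phase independence is thus false for the proposed parameters.

The noise term in Eq. (4) can be tested with the signal (23). Take three neighboring condensates with $n$ atoms each, $r=1$ and $\alpha=\pi/2$. Theorem 1 shows that $X/\sigma$ lies within Kolmogorov distance $Cn^{-1/8}$ of
$$
\sqrt{1-\tfrac13\cos\theta}\;\xi ,
$$
with $\theta$ uniform. This law is not Gaussian and has no adjustable parameter. The random-phase wave alone predicts $X=0$, while self-interference predicts a Gaussian, so the measurement distinguishes all three descriptions.

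## V. Discussion and conclusion

We have replaced the postulate of Ref. [5] by a derived law for single shots. For equal fillings, its error depends only on the ratio of the range of one atom's signal to the total fluctuation. The self-interference profile is the exact mean for number states, and it describes a whole image when $N\gg n_+K$. In the limit $\epsilon\to0$, self-interference gives the correct distribution of a signal exactly when $\Lambda\to0$.

Since only orthonormality was used, the theorems apply in any dimension and to any linear interferometer. Independent losses and detector blur are included by enlarging the one-atom Hilbert space. For statistical mixtures of number states, such as a Mott insulator with random defects, the theorems hold conditionally on the occupations.

We have not evaluated the constant in Theorem 1, and the optimality of its exponent refers to the comparison variable (4). The theorem concerns one-body signals, including all linear combinations of pixel counts, and not the joint distribution of all $N$ positions. Interactions during the expansion remain outside the model.
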